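\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title[Boulet's weight on crystals]
{Boulet's weight on crystals and a deformation of the Weyl--Kac character formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boulet's four-parameter weight on partitions underlies the new little G\"ollnitz identities of Savage--Sills, the Berkovich--Uncu companion of Capparelli's identities, and its extension by Fu and Zeng. We show that it is a special case of a weight on the crystals of a symmetrizable Kac--Moody algebra, with one new parameter for each even row of the Cartan matrix, and that there is no other weight of this kind. For this weight we prove a Weyl--Kac formula and a Demazure formula for every dominant highest weight. Boulet's series is the level one character of $A_1^{(1)}$. We deduce product formulas with free parameters at every level, a four-parameter lecture hall theorem, and a Lie-theoretic interpretation and a bijective proof of the theorem of Fu and Zeng.
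\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Building on work of Andrews \cite{And} and Stanley \cite{Sta}, Boulet \cite{Bou} wrote the letters $a,b,a,b,\ldots$ along the odd-indexed rows of a Ferrers diagram and $c,d,c,d,\ldots$ along the even-indexed rows. Let $\omega^2_\lambda(a,b,c,d)$ be the product of all the letters in $\lambda$, and let $\mathcal D$ be the set of partitions into distinct parts. Boulet proved that
\begin{equation}\label{boulet}
\Psi(a,b,c,d):=\sum_{\lambda\in\mathcal D}\omega^2_\lambda(a,b,c,d)
=\frac{(-a,-abc;Q)_\infty}{(ab;Q)_\infty},\qquad Q:=abcd.
\end{equation}
Here $(a;q)_n=\prod_{0\le i<n}(1-aq^i)$, and several arguments indicate a product. We use the same weight for any finitely supported sequence $\lambda$ in $\N=\{0,1,2,\ldots\}$. Put $\lambda_o=(\lambda_1,\lambda_3,\ldots)$ and $\lambda_e=(\lambda_2,\lambda_4,\ldots)$, and write $|\lambda|$ for the sum of the entries and $\odd(\lambda)$ for the number of odd entries. Then
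\begin{equation}\label{subst}
\omega^2_\lambda=x^{|\lambda_o|}y^{|\lambda_e|}t^{\odd(\lambda_o)}z^{\odd(\lambda_e)}
\quad\text{for}\quad (a,b,c,d)=(xt,x/t,yz,y/z).
\end{equation}

Fu and Zeng \cite{FZ} pointed out that \eqref{boulet} contains the new little G\"ollnitz identities of Savage and Sills \cite{SS} and their refinement by Berkovich and Uncu \cite{BU2}. They also extended the companion of Capparelli's identities found in \cite{BU1} to every modulus. They call a partition \emph{$k$-strict} if at most one of its parts lies in each block $\{jk+1,\ldots,jk+k-1\}$.

\begin{theorem}[Fu--Zeng]\label{thmFZ}
Let $k\ge3$ and $m\in\{1,2\}$. Let $\mathcal A^k_m$ be the set of $k$-strict partitions in $\mathcal D$ whose odd-indexed parts are $\equiv0,3-m$ and whose even-indexed parts are $\equiv 0,m\pmod k$. Let $\mathcal C^k_m$ be the set of partitions in $\mathcal D$ with parts $\equiv 0,\,3-m,\,k,\,k+m\pmod{2k}$. Then $\mathcal A^k_m$ has as many partitions of $n$ with $i$ parts $\equiv3-m$ and $j$ parts $\equiv m\pmod k$ as $\mathcal C^k_m$ has with $i$ parts $\equiv 3-m$ and $j$ parts $\equiv k+m\pmod{2k}$.
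\end{theorem}

Capparelli's identities came from affine Lie algebras \cite{Cap,MP}. Fu and Zeng ask whether identities of the present kind also have a Lie-theoretic meaning, and they leave open a purely bijective proof of Theorem~\ref{thmFZ}. Recent work on Capparelli's identities and their companions includes \cite{AA,Xia}.

Our aim is to find the structure behind these results. Every edge of a crystal graph lies on a string of edges of one colour. We label the edges of each string alternately with two letters, as Boulet did with the cells of a row, and multiply the labels along a path from the source. For symmetrizable Kac--Moody algebras we prove the following.
\begin{itemize}
\item The product is independent of the path exactly when the colours that carry two letters correspond to even rows of the Cartan matrix. No longer period is possible (Theorem~\ref{classify}).
\item The resulting characters satisfy a Weyl--Kac formula and a Demazure formula, for every dominant highest weight (Theorem~\ref{main}).
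\item The new statistic counts odd exponents in Lusztig's parametrization, for every reduced word (Theorem~\ref{lusztig}).
\end{itemize}
For $A_1^{(1)}$ at level one our weight is Boulet's, and this gives the Lie-theoretic meaning of Theorem~\ref{thmFZ}. Here are two further consequences that can be stated without crystals.

\begin{theorem}\label{introLH}
Summing over the integer sequences with $\frac{\lambda_1}{n}\ge\frac{\lambda_2}{n-1}\ge\cdots\ge\frac{\lambda_n}{1}\ge0$, we have
\[
\sum_\lambda\omega^2_\lambda(a,b,c,d)
=\frac{(-a;Q)_{\lceil n/2\rceil}\,(-abc;Q)_{\lfloor n/2\rfloor}}{(ab;Q)_n}.
\]
\end{theorem}

\begin{theorem}\label{introALH}
Let $u\ge1$ be odd. Summing over the finitely supported integer sequences with $u\ge\frac{\lambda_1}{1}\ge\frac{\lambda_2}{2}\ge\cdots\ge0$, we have
\[
\sum_\lambda q^{|\lambda|}t^{\odd(\lambda_o)}
=\frac{(-qt;q^2)_\infty}{(q^2t;q^4)_\infty}\cdot
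\frac{(q,q^{u+1},q^{u+2};q^{u+2})_\infty}{(q;q)_\infty}.
\]
\end{theorem}

Theorem~\ref{introLH} tends to \eqref{boulet} as $n\to\infty$. For $t=z=1$ it is the lecture hall theorem of Bousquet-M\'elou and Eriksson \cite{BE}. The cases $(t,z)=(1,0),(0,1)$ are their $(1,4)$ and $(4,1)$ theorems, whose link with the little G\"ollnitz identities is studied in \cite{CSaSi}. Theorem~\ref{introALH} concerns the anti-lecture hall compositions of Corteel and Savage \cite{CS}. Its case $t=1$ is due to Chen, Sang and Shi \cite{CSS}, and its second factor is a Rogers--Ramanujan--Gordon product.

With the new parameters set to $1$, Theorem~\ref{main} is classical, and our proof adapts the crystal arguments of Kashiwara \cite{K1} and Littelmann \cite{Lit}. Setting them to $0$ leads to Kashiwara's similarity of crystals \cite{K3}. The operators in our Demazure formula are closely related to degenerations of Noumi's operators \cite{Nou}. To our knowledge, the weight and the formulas with free parameters are new.

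Section~\ref{sec:main} defines the weight and proves the general theorems. Section~\ref{sec:cap} applies them to $A_1^{(1)}$, first at level one and then at all levels. Section~\ref{sec:LH} treats lecture hall partitions and gives the bijection for Theorem~\ref{thmFZ}. Section~\ref{sec:final} contains some remarks.

\section{Labelled crystals and main results}\label{sec:main}

Let $(c_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix whose Dynkin diagram has no isolated node. We write $\alpha_i$ and $h_i$ for the simple roots and coroots, so that $\langle h_i,\alpha_j\rangle=c_{ij}$. The symbols $s_i$, $W$ and $\rho$ have their usual meaning \cite{Kac}.

The crystal $B(\infty)$ is a directed graph with source $\varnothing$ and edges $v\to f_iv$, and $e_i$ undoes $f_i$. A maximal chain of $i$-edges is an \emph{$i$-string}, and its first vertex is its \emph{head}. The distance from $v$ to the head of its $i$-string is $\eps_i(v)$, and $\varphi_i(v)=\eps_i(v)+\langle h_i,\wt v\rangle$. Kashiwara's involution gives a second structure $f_i^*,\eps_i^*$. We use four standard facts.

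\smallskip\noindent
\textbf{(C1) Coordinates} \cite{K1,NZ}. Fix a sequence $\iota=(i_1,i_2,\ldots)$ with $i_k\ne i_{k+1}$ in which every node occurs infinitely often. For a finitely supported integer sequence $\lambda$, put
\[
\sigma_k(\lambda)=\lambda_k+\sum_{l>k}c_{i_ki_l}\lambda_l,\qquad
\eps_i(\lambda)=\max_{i_k=i}\sigma_k(\lambda).
\]
Let $f_i$ add $1$ to $\lambda_k$ for the smallest $k$ attaining this maximum. If $\eps_i(\lambda)>0$, let $e_i$ subtract $1$ from $\lambda_k$ for the largest such $k$. These operators are mutually inverse, and $f_i$ raises $\eps_i$ by $1$. The sequences obtained from $0$ by the $f_i$ form a copy of $B(\infty)$, with $\wt\lambda=-\sum_k\lambda_k\alpha_{i_k}$. In these coordinates $\eps^*_{i_1}=\lambda_1$, and $f^*_{i_1}$ adds $1$ to $\lambda_1$.

\smallskip\noindent
\textbf{(C2) Highest weight crystals} \cite{K2}. For dominant integral $\Lambda$, the crystal $B(\Lambda)$ is the subgraph of $B(\infty)$ on the vertices with $\eps_i^*(v)\le\langle h_i,\Lambda\rangle$ for all $i$. It is closed under the $e_i$, and its $i$-string with head $v$ has $\langle h_i,\Lambda+\wt v\rangle$ edges. The set of weights $\Lambda+\wt v$, $v\in B(\Lambda)$, is $W$-stable.

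\smallskip\noindent
\textbf{(C3) Demazure crystals} \cite{K1}. Given nodes $j_1,j_2,\ldots$, let $B^{(0)}=\{\varnothing\}$, and let $B^{(n)}$ consist of the vertices of $B(\Lambda)$ reached from $B^{(n-1)}$ by powers of $f_{j_n}$. Each $B^{(n)}$ meets each $i$-string of $B(\Lambda)$ in the empty set, in its head, or in the whole string.

\smallskip\noindent
\textbf{(C4) Lusztig data} \cite{Sai,Kim}. The map $R_iv=(f_i^*)^{\varphi_i(v)}e_i^{\eps_i(v)}v$ is a bijection from $\{\eps_i^*=0\}$ to $\{\eps_i=0\}$, and $\wt R_iv=s_i\wt v$. If $s_{i_1}\cdots s_{i_n}$ is reduced and $\nu\in\N^n$, then
\[
v(\nu)=f_{i_1}^{\nu_1}R_{i_1}f_{i_2}^{\nu_2}R_{i_2}\cdots f_{i_n}^{\nu_n}\varnothing
\]
is defined. It is the vertex given by the PBW monomial with exponents $\nu$.

\begin{Def}
A node $i$ is \emph{even} if $c_{ij}$ is even for every $j$.
\end{Def}

Both nodes of $A_1^{(1)}$ and both end nodes of $D_{n+1}^{(2)}$ are even. So is the node of the shortest simple root in $B_n$, $B_n^{(1)}$ and $A_{2n}^{(2)}$.

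\begin{theorem}\label{classify}
Let $g_i$ $(i\in I)$ be functions from $\N$ to an abelian group, and give each edge $v\to f_iv$ of $B(\infty)$ the label $g_i(\eps_i(v))$. The following are equivalent.
\begin{enumerate}
\item For each $v$, all directed paths from $\varnothing$ to $v$ have the same product of labels.
\item For each $i$, either $g_i$ is constant, or $i$ is even and $g_i$ has period $2$.
\end{enumerate}
In that case, for every $\iota$, the product at the vertex with coordinates $\lambda$ is
\begin{equation}\label{rows}
\prod_{k\ge1}g_{i_k}(0)^{\lceil\lambda_k/2\rceil}g_{i_k}(1)^{\lfloor\lambda_k/2\rfloor}.
\end{equation}
\end{theorem}

\begin{proof}
If $i$ is even and $i_k=i$, then $\sigma_k(\lambda)\equiv\lambda_k\pmod2$. Hence, for any sequence $\lambda$ and any even node $i$,
\begin{equation}\label{parity}
\text{$f_i$ raises an entry that has the same parity as $\eps_i(\lambda)$.}
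\end{equation}
So under (2) every edge multiplies \eqref{rows} by its own label. This proves (1) and \eqref{rows}.

Now assume (1). Let $j$ be a neighbour of $i$, put $m=-c_{ij}$ and $m'=-c_{ji}$, and let $\iota$ begin with $i,j,i,j$. By (C1), $f_j^hf_i^l\varnothing=(l,h,0,\ldots)$. If $l\le mh$, this vertex has $\eps_i=0$, and $f_i$ then acts $mh-l$ times on the third entry and afterwards on the first. Thus, for $r\ge0$, $h\ge m'r$ and $0\le d\le m$,
\[
f_jf_i^{r+d}f_j^hf_i^{mh-r}\varnothing=(mh-r+d,\,h+1,\,r,\,0,\ldots)=f_i^rf_j^{h+1}f_i^{mh-r+d}\varnothing.
\]
On both paths each power starts at the head of a string, except for the last $f_j$ on the left, which starts at $\eps_j=h-m'r$. Equate the two products of labels, and divide the equation for $d$ by the one for $d-1$. This gives
\[
g_i(r+d-1)=g_i(mh-r+d-1)\qquad(1\le d\le m,\ h\ge m'r).
\]
If $m=1$, then $g_i(r)=g_i(N)$ for all large $N$, so $g_i$ is constant. If $m\ge2$, the cases $d=2$ and $d=1$ give $g_i(r+1)=g_i(mh-r+1)=g_i(r-1)$ for $r\ge1$ and large $h$. So $g_i$ has period $2$. Finally $g_i(0)=g_i(m)$, so $g_i$ is constant when $m$ is odd.
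\end{proof}

\begin{Def}[$\omega$-weight]
Let $t_i$ be an indeterminate if $i$ is even, and let $t_i=1$ otherwise. Label the edge $v\to f_iv$ by $e^{-\alpha_i}t_i$ if $\eps_i(v)$ is even, and by $e^{-\alpha_i}/t_i$ if it is odd. Let $\omega(v)$ be the product of the labels on a path from $\varnothing$ to $v$, and put
\[
\chi_\Lambda=\sum_{v\in B(\Lambda)}\omega(v).
\]
\end{Def}

By \eqref{rows},
\begin{equation}\label{oi}
\omega(v)=e^{\wt v}\prod_{i\text{ even}}t_i^{o_i(v)},\qquad
o_i(v)=\#\{k: i_k=i,\ \lambda_k\text{ odd}\},
\end{equation}
and $o_i(v)$ does not depend on $\iota$. Our series lie in $\Z[t_i][[e^{-\alpha_i}]]$.

For a real root $\beta=w\alpha_i$, put $t_\beta=t_i$. This is well defined, because $W$ preserves the parity of the coefficient of $\alpha_i$ when $i$ is even. Put
\[
\xi_\beta=\frac{t_\beta+e^{-\beta}}{1+t_\beta e^{-\beta}},\qquad
\Inv(w)=\{\beta>0:w^{-1}\beta<0\}.
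\]
Note that $\xi_\beta=1$ when $t_\beta=1$. Given $\Lambda$, let $\theta_i=1$ if $\langle h_i,\Lambda\rangle$ is even and $\theta_i=0$ otherwise. Let $\Delta_\Lambda$ be the union of the orbits $W\alpha_i$ over the even nodes with $\theta_i=1$. Define
\begin{gather*}
N_\Lambda=\sum_{w\in W}(-1)^{\ell(w)}e^{w(\Lambda+\rho)-(\Lambda+\rho)}
\prod_{\beta\in\Inv(w)\cap\Delta_\Lambda}\xi_\beta,\\
D_iF=\frac{1+t_ie^{-\alpha_i}}{1-e^{-2\alpha_i}}
\Bigl(F-e^{-\alpha_i}\xi_{\alpha_i}^{\theta_i}\,s_iF\Bigr).
\end{gather*}
We write $N_0$ for the case $\Lambda=0$.

\begin{theorem}\label{main}
For every dominant integral weight $\Lambda$,
\begin{equation}\label{WK}
\chi_\Lambda=\frac{N_\Lambda}{N_0},\qquad\text{and}\qquad
\sum_{v\in B(\infty)}\omega(v)=\frac1{N_0}.
\end{equation}
Moreover, in the notation of \textup{(C3)},
\begin{equation}\label{Dem}
\sum_{v\in B^{(n)}}\omega(v)=e^{-\Lambda}D_{j_n}\cdots D_{j_1}e^\Lambda.
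\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1. One string.} Take an $i$-string of $B(\Lambda)$ with head $v$. Put $\mu=\Lambda+\wt v$, $m=\langle h_i,\mu\rangle$ and $X=e^{-\alpha_i}$, and abbreviate $t=t_i$, $\theta=\theta_i$, $\xi=\xi_{\alpha_i}$. Up to a monomial in the $t_j$, the string contributes to $e^\Lambda\chi_\Lambda$ the sum
\[
S=e^\mu(1+tX+X^2+tX^3+\cdots)\qquad(m+1\text{ terms}).
\]
Put $T=S-e^\mu$. We claim that
\begin{equation}\label{string}
s_iS=\xi^{1-\theta}S,\qquad T=X\xi^\theta s_iT,\qquad D_ie^\mu=S.
\end{equation}
We have $s_i(e^\mu X^k)=e^\mu X^{m-k}$, so the claim is clear if $t=1$. If $i$ is even, then $m\equiv\langle h_i,\Lambda\rangle\pmod2$. Put $E=e^\mu(1+X^2+\cdots+X^{2j-2})$, where $j=\lceil m/2\rceil$.
\begin{itemize}
\item If $m$ is even, then $\theta=1$, $s_iS=S$, $T=X(t+X)E$ and $s_iT=(1+tX)E$.
\item If $m$ is odd, then $\theta=0$, $S=(1+tX)E$, $s_iS=(t+X)E$ and $s_iT=T/X$.
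\end{itemize}
This gives the first two identities. The third follows by summing a geometric series.

\emph{Step 2. The Demazure formula.} Let $F_n=e^\Lambda\sum_{v\in B^{(n)}}\omega(v)$. By \eqref{string}, $D_iT=0$, so $D_i$ sends both $e^\mu$ and $S$ to $S$. By (C3) it follows that $F_n=D_{j_n}F_{n-1}$, which is \eqref{Dem}. It also follows that $F_n-F_{n-1}$ is a finite linear combination of sums $T$.

\emph{Step 3. Alternation.} For a formal sum $F$ supported on the weights in (C2), put
\[
\Alt(F)=\sum_{w\in W}(-1)^{\ell(w)}e^{w\rho-\rho}
\Bigl(\prod_{\beta\in\Inv(w)\cap\Delta_\Lambda}\xi_\beta\Bigr)\,wF.
\]
Each $wF$ is supported on weights $\le\Lambda$, and $\rho-w\rho$ has height at least $\ell(w)$. So each coefficient of $\Alt(F)$ depends on finitely many $w$ and finitely many coefficients of $F$.

If $\ell(ws_i)>\ell(w)$, then $\Inv(ws_i)=\Inv(w)\cup\{w\alpha_i\}$ and $ws_i\rho=w\rho-w\alpha_i$. Clear the denominator in $T=X\xi^\theta s_iT$ and apply $w$. This shows that the terms $w$ and $ws_i$ of $\Alt(T)$ cancel. Thus $\Alt(T)=0$, and by Step 2,
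\[
\Alt(F_n)=\Alt(e^\Lambda)=e^\Lambda N_\Lambda\qquad\text{for all }n.
\]
Choose the $j_n$ so that every node occurs infinitely often. Then the sets $B^{(n)}$ exhaust $B(\Lambda)$, and hence $\Alt(F)=e^\Lambda N_\Lambda$ for $F=e^\Lambda\chi_\Lambda$.

\emph{Step 4. Symmetry.} Summing the first identity of \eqref{string} over all $i$-strings gives
\[
(1+tX)^{1-\theta}s_iF=(t+X)^{1-\theta}F.
\]
Apply $w$ with $\ell(ws_i)>\ell(w)$. Induction on the length then gives
\[
wF=F\prod_{\beta\in\Inv(w)\setminus\Delta_\Lambda}\xi_\beta .
\]
Since $\Delta_0$ contains every root with $\xi_\beta\ne1$, we get $\Alt(F)=N_0F$. Together with Step 3 this proves $\chi_\Lambda=N_\Lambda/N_0$. Finally, let all $\langle h_i,\Lambda\rangle$ tend to infinity. Then $N_\Lambda\to1$, and $B(\Lambda)$ exhausts $B(\infty)$ by (C2).
\end{proof}

\begin{theorem}\label{lusztig}
Let $i$ be an even node. Every $R_j$ preserves $o_i$. For every reduced word $(i_1,\ldots,i_n)$ and every $\nu\in\N^n$,
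\[
o_i(v(\nu))=\#\{k:i_k=i,\ \nu_k\text{ odd}\}.
\]
\end{theorem}

\begin{proof}
Use \eqref{oi} with a sequence $\iota$ that begins with $j$. Since $f_j^*$ adds $1$ to $\lambda_1$, it fixes $o_i$ for $j\ne i$, and $f_i^*$ changes $o_i$ by $(-1)^{\eps_i^*}$. By definition the operators $f_j$ obey the same rules, with $\eps_i$ in place of $\eps_i^*$. So $R_j$ preserves $o_i$ for $j\ne i$.

Let $\eps_i^*(v)=0$ and $v'=e_i^{\eps_i(v)}v$. Then $\eps_i(v')=\eps_i^*(v')=0$. Hence $o_i(v)-o_i(v')$ is the parity of $\eps_i(v)$, and $o_i(R_iv)-o_i(v')$ is the parity of $\varphi_i(v)$. These agree because $\langle h_i,\wt v\rangle$ is even.

In $v(\nu)$, each power $f_{i_k}^{\nu_k}$ starts at the head of a string. It therefore adds $1$ to $o_i$ if $i_k=i$ and $\nu_k$ is odd, and adds $0$ otherwise.
\end{proof}

\begin{corollary}\label{product}
We have
\begin{equation}\label{den}
\frac1{N_0}=\mathfrak m\prod_{\beta>0\text{ real}}\frac{1+t_\beta e^{-\beta}}{1-e^{-2\beta}},
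\end{equation}
where $\mathfrak m$ is $W$-invariant. In finite type $\mathfrak m=1$, and in affine type $\mathfrak m$ is a series in $e^{-\delta}$, with $\delta$ the null root. If we set $t_i=1$ whenever $\langle h_i,\Lambda\rangle$ is even, then $\chi_\Lambda$ is \eqref{den} times the ordinary Weyl--Kac numerator.
\end{corollary}

\begin{proof}
Let $M_i$ and $M_i^*$ be the sums of $\omega$ over $\{\eps_i=0\}$ and $\{\eps_i^*=0\}$. The strings of $B(\infty)$ are infinite. By the rules in the last proof, both sums equal $N_0^{-1}(1-e^{-2\alpha_i})/(1+t_ie^{-\alpha_i})$. The bijection $R_i$ gives $M_i=s_iM_i^*$, so $M_i$ is $s_i$-invariant. Since $s_i$ permutes the other positive real roots, $\mathfrak m$ is $s_i$-invariant too.

The support of $\mathfrak m$ is thus a $W$-stable subset of $-\sum_i\N\alpha_i$. Such a set lies in $\{0\}$ in finite type and in $\Z\delta$ in affine type. The last claim follows from \eqref{WK}, since every $\xi_\beta$ in $N_\Lambda$ becomes $1$.
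\end{proof}

\section{Application to companions of Capparelli's identities}\label{sec:cap}

In this section the algebra is $A_1^{(1)}$, with nodes $0,1$ and fundamental weights $\Lambda_0,\Lambda_1$. We put $x=e^{-\alpha_0}$, $y=e^{-\alpha_1}$, $t=t_0$, $z=t_1$ and $Q=x^2y^2$.

\subsection{Level One}
Misra and Miwa \cite{MM} realized $B(\Lambda_0)$ on $\mathcal D$ as follows. The cell in row $r$ and column $l$ has residue $l-r\bmod 2$. List the addable and removable cells of residue $i$ from the top row down, as letters A and R, and cancel adjacent pairs AR repeatedly. What remains is $\mathrm R^{\eps_i}$ followed by some letters A. Then $f_i$ adds the first remaining A, and $e_i$ removes the last remaining R.

\begin{proposition}\label{levelone}
For $\pi\in\mathcal D=B(\Lambda_0)$ we have $\omega(\pi)=\omega^2_\pi(xt,yz,y/z,x/t)$. If $j_n\equiv n-1\pmod2$, then $B^{(n)}$ is the set of $\pi\in\mathcal D$ with $\pi_1\le n$.
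\end{proposition}

\begin{proof}
Suppose that $f_i$ adds a cell in row $r$. The letters above that row reduce to $\mathrm R^{\eps_i}$, so their number has the parity of $\eps_i$. Since $\pi$ is strict, each of the $r-1$ rows above has one addable and one removable cell, and exactly one of the two has residue $i$. Hence $\eps_i\equiv r-1\pmod 2$. So the labels read $xt,yz,xt,\ldots$ along odd-indexed rows, and $y/z,x/t,y/z,\ldots$ along even-indexed rows.

A power of $f_i$ adds at most one cell to the first row, so $\pi_1\le n$ on $B^{(n)}$. Conversely, if $\pi_1=n$, the last cell of the first row has residue $j_n$ and its letter is never cancelled. So the head of the $j_n$-string of any $\pi$ with $\pi_1\le n$ has largest part at most $n-1$. Induction on $n$ finishes the proof.
\end{proof}

Thus Boulet's series is the character $\chi_{\Lambda_0}$. Its bounded versions, studied in \cite{IZ,BU2,FZ}, are the Demazure characters \eqref{Dem}.

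The \emph{compression} of a $k$-strict partition with distinct parts replaces each part $jk$ by $2j$, and each part strictly between $jk$ and $jk+k$ by $2j+1$. As in \cite{FZ}, this is a bijection $\pi\mapsto\lambda$ from $\mathcal A^k_m$ to $\mathcal D$, and $q^{|\pi|}=\omega^2_\lambda(q^{3-m},q^{k-3+m},q^m,q^{k-m})$. Proposition~\ref{levelone} now gives the following.

\begin{corollary}
The partitions in $\mathcal A^k_m$ are the vertices of the crystal of the basic $A_1^{(1)}$-module. Their size increases alternately by $3-m$ and $k-m$ along each $0$-string, and alternately by $k-3+m$ and $m$ along each $1$-string.
\end{corollary}

The increments are constant along strings only when $k=3$. In that case we get the specialization of the ordinary character that Meurman and Primc \cite{MP} used for Capparelli's identities. For $k>3$ the size is a specialization of $\omega$, but not of the ordinary weight.

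\subsection{Higher Levels}
For $u,u'\in\N$, let $\mathcal P(u,u')$ be the set of finitely supported sequences in $\N$ such that
\[
\lambda_1\le u,\qquad (j-1)\lambda_{j+1}\le j\lambda_j,\qquad
j\lambda_{j+1}\le(j+1)\lambda_j+u'\qquad(j\ge1).
\]
By Nakashima's description of the rank two crystals \cite{Nak}, these are the coordinates of $B(u\Lambda_0+u'\Lambda_1)$ for $\iota=(0,1,0,1,\ldots)$. By \eqref{oi}, $\omega$ is then Boulet's weight \eqref{subst} of the sequence $\lambda$.

The ordinary Weyl--Kac numerator for $\Lambda+\rho=U\Lambda_0+V\Lambda_1$ is
\[
\vartheta_{U,V}(x,y)=\sum_{n\in\Z}(xy)^{(U+V)n^2}\bigl(x^{Vn}y^{-Un}-x^{-Vn}y^{V-(U+2V)n}\bigr).
\]
Jacobi's triple product identity gives
\begin{equation}\label{jtp}
\begin{aligned}
\vartheta_{U,V}(q,q)&=(q^U,q^V,q^{U+V};q^{U+V})_\infty,\\
\vartheta_{U,U}(x,y)&=(x^U,y^U,x^Uy^U;x^Uy^U)_\infty.
\end{aligned}
\end{equation}

\begin{theorem}\label{alllevels}
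Let $\Lambda=u\Lambda_0+u'\Lambda_1$, and let $a,b,c,d$ be as in \eqref{subst}. Then
\[
\sum_{\lambda\in\mathcal P(u,u')}\omega^2_\lambda(a,b,c,d)
=\frac{(-a,-c,-abc,-acd;Q)_\infty}{(ab,cd,ac,Q;Q)_\infty}\,N_\Lambda .
\]
If we set $t=1$ when $u$ is even and $z=1$ when $u'$ is even, then $N_\Lambda=\vartheta_{u+1,u'+1}(x,y)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and Corollary~\ref{product}, it remains only to evaluate $N_0=N_0(t,z)$. We have $\xi_\beta=e^{-\beta}$ when $t_\beta=0$. Also $\Lambda_i-w\Lambda_i$ is the sum of the roots in $\Inv(w)\cap W\alpha_i$. Therefore
\[
N_{\Lambda_0}=N_0(0,z),\qquad N_{\Lambda_1}=N_0(t,0),\qquad
N_0(0,0)=\vartheta_{2,2}(x,y).
\]
By \eqref{WK}, Proposition~\ref{levelone} and \eqref{boulet}, together with the symmetry of the two nodes,
\[
\frac{N_0(0,z)}{N_0(t,z)}=\frac{(-xt,-xy^2t;Q)_\infty}{(xytz;Q)_\infty},\qquad
\frac{N_0(t,0)}{N_0(t,z)}=\frac{(-yz,-x^2yz;Q)_\infty}{(xytz;Q)_\infty}.
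\]
Multiply the first identity by the case $t=0$ of the second, and use \eqref{jtp}. We get
\[
\frac1{N_0(t,z)}=\frac{(-xt,-yz,-x^2yz,-xy^2t;Q)_\infty}{(x^2,y^2,xytz,Q;Q)_\infty},
\]
which is the stated product.
\end{proof}

\begin{corollary}\label{products}
For $r,s\ge1$,
\[
\sum_{\lambda\in\mathcal P(2r-1,2r-1)}\omega^2_\lambda(a,b,c,d)
=\frac{(-a,-c,-abc,-acd;Q)_\infty\,(a^rb^r,c^rd^r,Q^r;Q^r)_\infty}{(ab,cd,ac,Q;Q)_\infty}
\]
and
\begin{multline*}
\sum_{\lambda\in\mathcal P(2r-1,2s-1)}q^{|\lambda|}t^{\odd(\lambda_o)}z^{\odd(\lambda_e)}\\
=\frac{(-qt,-qz;q^2)_\infty}{(q^2,q^2tz;q^4)_\infty}\cdot
\frac{(q^{2r},q^{2s},q^{2r+2s};q^{2r+2s})_\infty}{(q^2;q^2)_\infty}.
\end{multline*}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{alllevels} with \eqref{jtp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introALH}]
The sequences in question form $\mathcal P(u,0)$. Put $x=y=q$ and $z=1$ in Theorem~\ref{alllevels}. Then use \eqref{jtp} and $(-q;q^2)_\infty/(q^2;q^4)_\infty=1/(q;q^2)_\infty$.
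\end{proof}

\begin{example}
The sequences of size $4$ in $\mathcal P(1,1)$ are
\[
(1,3),\quad(1,1,2),\quad(1,2,1),\quad(0,1,2,1),\quad(1,1,1,1),\quad(0,1,1,1,1).
\]
They contribute $2tz+t^2+z^2+2t^2z^2$, which is the coefficient of $q^4$ in $(-qt,-qz;q^2)_\infty/(q^2tz;q^4)_\infty$.
\end{example}

\section{Application to lecture hall versions of Boulet's formula}\label{sec:LH}

We now take nodes $0,1$ with $c_{01}=-p$, $c_{10}=-p'$ and $pp'\ge4$, and we fix $\iota=(0,1,0,1,\ldots)$. Put $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$.

\subsection{Bounded Case}
Given $n$, define $d_{n+1}=0$, $d_n=1$, and
\[
d_k+d_{k+2}=\begin{cases}p\,d_{k+1}&(k\text{ odd}),\\ p'd_{k+1}&(k\text{ even}),\end{cases}
\qquad 1\le k<n.
\]
The numbers $d_n,\ldots,d_1$ are positive, and they form one of the $(k,l)$-sequences of \cite{BE}. Let $\mathcal L_n(p,p')$ be the set of integer sequences with
\[
\frac{\lambda_1}{d_1}\ge\frac{\lambda_2}{d_2}\ge\cdots\ge\frac{\lambda_n}{d_n}\ge0,
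\qquad\lambda_k=0\quad(k>n).
\]

\begin{theorem}\label{LH}
There is an explicit bijection $\lambda\leftrightarrow\nu$ between $\mathcal L_n(p,p')$ and $\N^n$ such that
\[
|\lambda_o|\,\alpha_0+|\lambda_e|\,\alpha_1=\sum_j\nu_j\beta_j .
\]
Moreover, $\odd(\lambda_o)=\odd(\nu_o)$ if $p$ is even, and $\odd(\lambda_e)=\odd(\nu_e)$ if $p'$ is even.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $\mathcal L=\mathcal L_n(p,p')$, and let $e=e_0$ and $f=f_0$ be the operators of (C1). They change only odd-indexed entries.

\emph{Step 1. $\mathcal L$ is closed under $e$ and $f$.} Fix the even-indexed entries. The conditions on the remaining entries take the form $L_k\le\lambda_k\le U_k$ for odd $k$, where
\[
L_k=\Bigl\lceil\frac{d_k\lambda_{k+1}}{d_{k+1}}\Bigr\rceil\quad(k<n),\qquad
U_k=\Bigl\lfloor\frac{d_k\lambda_{k-1}}{d_{k-1}}\Bigr\rfloor\quad(3\le k\le n).
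\]
In addition $U_1=\infty$, $L_k=0$ for $k\ge n$, and $U_k=0$ for $k>n$. The recurrence gives $L_k+U_{k+2}=p\lambda_{k+1}$. Hence, for odd $k$,
\begin{equation}\label{slack}
\sigma_k-\sigma_{k+2}=\lambda_k-p\lambda_{k+1}+\lambda_{k+2}
=(\lambda_k-L_k)-(U_{k+2}-\lambda_{k+2}).
\end{equation}
If $f$ acts at $k\ge3$, then $\sigma_{k-2}<\sigma_k$, so $\lambda_k<U_k$. If $e$ acts at $k$, then $\sigma_k>\sigma_{k+2}$, so $\lambda_k>L_k$. Thus $\mathcal L$ is a disjoint union of infinite $f$-strings.

\emph{Step 2. The heads.} For a tail $\kappa=(\lambda_2,\lambda_3,\ldots)$, put
\[
K=\lambda_3+\lambda_5+\cdots,\qquad P=p(\lambda_2+\lambda_4+\cdots)-2K,
\]
so that $\sigma_1=\lambda_1-P$. Call the tail $\kappa$ of an element of $\mathcal L$ \emph{reduced} if $\sigma_k\le0$ for all odd $k\ge3$. The heads in $\mathcal L$ are the sequences $(\lambda_1,\kappa)$ with $\kappa$ reduced and $L_1\le\lambda_1\le P$. This range is nonempty, since \eqref{slack} gives $\sigma_1\le\sigma_3$ when $\lambda_1=L_1$.

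\emph{Step 3. The recursion.} Let $\mathcal L^\circ=\{\lambda\in\mathcal L:\lambda_1=L_1\}$. Deleting the first entry identifies $\mathcal L^\circ$ with $\mathcal L_{n-1}(p',p)$. By Step 1, $\mathcal L^\circ$ is closed under $e$, so each of its elements is $f^r(L_1,\kappa)$ for a unique reduced $\kappa$ and a unique $r$.

After $r$ steps from $(L_1,\kappa)$, none of them at the first entry, we have $\eps_0=r$ and $\sigma_1=L_1-P+2r$. So $f$ acts at the first entry for the first time when $r=P-L_1$. Hence $f^r(L_1,\kappa)\in\mathcal L^\circ$ exactly for $0\le r\le P-L_1$. By Step 2, the map
\[
\Theta:\bigl(f^r(L_1,\kappa),\,\nu_1\bigr)\longmapsto f^{\nu_1}(P-r,\kappa)
\]
is a bijection from $\mathcal L_{n-1}(p',p)\times\N$ to $\mathcal L$.

\emph{Step 4. The statistics.} Let $\lambda=\Theta(\mu,\nu_1)$. Then $\lambda_e=\mu_o$ and $|\mu_e|=K+r$, so
\[
|\lambda_o|=P-r+K+\nu_1=p|\mu_o|-|\mu_e|+\nu_1 .
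\]
This says that
\[
|\lambda_o|\alpha_0+|\lambda_e|\alpha_1=\nu_1\alpha_0+s_0\bigl(|\mu_o|\alpha_1+|\mu_e|\alpha_0\bigr).
\]
Suppose that $p$ is even, and let $g$ count the odd numbers among the terms of $K$. By \eqref{parity}, $\odd(\mu_e)=g+(r\bmod2)$. As $P$ is even, \eqref{parity} also gives
\[
\odd(\lambda_o)=g+(r\bmod 2)+(\nu_1\bmod2)=\odd(\mu_e)+(\nu_1\bmod 2).
\]
Now apply the induction hypothesis to $\mu$, with the two nodes exchanged, to obtain $\nu_2,\ldots,\nu_n$.
\end{proof}

\begin{remark}\label{stable}
Since $\sigma_1\le\sigma_3$ on $\mathcal L^\circ$, lowering the first entry to $0$ does not change where $e$ acts. So $r=\eps_0(0,\mu)$, $(0,\kappa)=e^r(0,\mu)$ and $P-r=\varphi_0(0,\mu)$. In other words,
\[
\Theta(\mu,\nu_1)=f_0^{\nu_1}R_0(0,\mu).
\]
Thus $\Theta$ does not depend on $n$, and the lecture hall partitions are the coordinates of the vertices $v(\nu)$. Theorem~\ref{LH} is the explicit rank two form of Theorem~\ref{lusztig}.
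\end{remark}

\begin{proof}[Proof of Theorem~\ref{introLH}]
For $p=p'=2$ we have $d_k=n+1-k$ and $\beta_j=j\alpha_0+(j-1)\alpha_1$. By Theorem~\ref{LH} and \eqref{subst}, the sum equals
\[
\prod_{j=1}^n\frac{1+\tau_jx^jy^{j-1}}{1-x^{2j}y^{2j-2}},
\]
where $\tau_j=t$ for odd $j$ and $\tau_j=z$ for even $j$. This is the stated product.
\end{proof}

\subsection{Infinite Case}
The sets $\mathcal L_n(2,2)$ increase with $n$, and their union is $\mathcal D$. By Remark~\ref{stable}, the bijections of Theorem~\ref{LH} are compatible. They give a bijection between $\mathcal D$ and the finitely supported sequences $\nu$ in $\N$, with
\begin{equation}\label{inf}
|\lambda|=\sum_l(2l-1)\nu_l,\qquad\odd(\lambda_o)=\odd(\nu_o),\qquad\odd(\lambda_e)=\odd(\nu_e).
\end{equation}
The closest earlier bijection that we know is the refinement of Euler's theorem in \cite{CGJL}, which keeps track of the alternating sum and of the number of odd parts.

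\begin{proof}[Bijective proof of Theorem~\ref{thmFZ}]
Let $\pi\in\mathcal A^k_m$ have $i$ parts $\equiv3-m$ and $j$ parts $\equiv m\pmod k$. Its compression $\lambda$ satisfies $\odd(\lambda_o)=i$, $\odd(\lambda_e)=j$ and
\[
|\pi|=\tfrac k2\bigl(|\lambda|-i-j\bigr)+(3-m)i+mj.
\]
Compute $\nu$ from $\lambda$. For each $l\ge1$, take the following parts.
\begin{enumerate}
\item If $\nu_l$ is odd, take $k(l-1)+3-m$ when $l$ is odd, and $k(l-1)+m$ when $l$ is even.
\item Take $2^h(2l-1)k$ for each power $2^h$ in the binary expansion of $\lfloor\nu_l/2\rfloor$.
\end{enumerate}
Every partition in $\mathcal C^k_m$ arises from exactly one $\nu$. By \eqref{inf}, the result has size $|\pi|$, and it has $i$ parts $\equiv3-m$ and $j$ parts $\equiv k+m\pmod{2k}$.
\end{proof}

\begin{example}
For $k=5$, $m=2$ and size $12$, the successive steps are
\begin{gather*}
(6,5,1)\mapsto(3,2,1)\mapsto\nu=(1,0,1)\mapsto(11,1),\\
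(10,2)\mapsto(4,1)\mapsto\nu=(2,1)\mapsto(7,5).
\end{gather*}
\end{example}

\section{Final remarks}\label{sec:final}

Fu and Zeng also ask for companions of Theorem~\ref{thmFZ} with Capparelli-type gap conditions. These can be read off from earlier work. Up to a shift of parameters, Alladi, Andrews and Gordon \cite{AAG} interpret $(-q;q)_\infty(-Aq,-Bq;q^2)_\infty$ by three-coloured partitions with gap conditions. The substitution $(q,A,B)\mapsto(q^k,q^{3-m-k},q^m)$ turns this product into the generating function of $\mathcal C^k_m$.

Formula \eqref{WK} holds in all symmetrizable types, but we have evaluated the factor $\mathfrak m$ of \eqref{den} only in finite type and for $A_1^{(1)}$. For the other affine algebras with an even node, it remains to identify this series in $e^{-\delta}$. Doing so would give analogues of Corollary~\ref{products} in every rank.

Lastly, the weight $\omega$ is defined here on crystals only. It is natural to ask for a filtration of the highest weight module whose graded character is $\chi_\Lambda$.

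\end{document}
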